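# Fixed-Parameter Algorithms for Competitive Division of Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the division of $m$ divisible chores among $n$ agents with additive utilities. Brânzei and Sandomirskiy showed that competitive allocations can be computed in polynomial time if $n$ or $m$ is fixed. In their algorithm and in later ones, the degree of the polynomial grows with the fixed parameter.

We remove this dependence for the task of finding one exact competitive allocation. With equal budgets and arbitrary values, $16^m\,\mathrm{poly}(n,m)$ operations suffice, and the same holds for polynomially related budgets. With arbitrary budgets and polynomially related values, $16^n\,\mathrm{poly}(n,m)$ operations suffice. On all inputs, a randomized version takes time $\binom{n+m-2}{n-1}^{1/2}$ times a polynomial.

We also show that the restrictions on budgets and values cannot be dropped, and that the last bound is optimal up to a constant factor in the exponent, unless there are correspondingly fast algorithms for a parameterized form of the CLS-complete problem End of Potential Line.

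## 1 Introduction

The competitive rule divides resources by simulating a market. Agents receive budgets of artificial money and choose their favorite affordable bundles at prices that clear the market. With equal budgets, the outcome is Pareto optimal and envy-free [Var74]. For goods and additive utilities, it can be found in strongly polynomial time [Orl10].

**Allocation of chores.** Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya [BMSY17, BMSY19] extended the rule to chores and found that its outcomes may form a disconnected set. Brânzei and Sandomirskiy [BS24] compute all competitive utility profiles in $O(m^{n(n-1)/2+3})$ operations for fixed $n$, and in $O(n^{m(m-1)/2+3})$ operations for fixed $m$. They asked whether a single outcome can be found in polynomial time. That problem was recently shown to be CLS-complete [KMN26, LMTYZ26].

A wide gap remains between these results. If many workers share a few kinds of tasks, must the degree of the running time grow with the number of tasks? We show that it need not.

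### 1.1 Our Contributions

A problem $(\mathbf v,\mathbf b)$ consists of values $\mathbf v\in\mathbb R_{<0}^{n\times m}$ and budgets $\mathbf b\in\mathbb R^n_{<0}$. Denote the smallest share of a budget and the smallest share of a chore by
$$\beta=\min_i\frac{|b_i|}{\sum_k|b_k|},\qquad \sigma=\min_{i,j}\frac{|v_{i,j}|}{\sum_k|v_{i,k}|}.$$

**Theorem 1 (Main Theorem).** *An exact competitive allocation and its prices can be found deterministically by solving*
$$O\Big(m\log(2m)\cdot\min\big\{16^m m^2\beta^{-2},\ 16^n n^2\sigma^{-2}\big\}\Big)$$
*transportation problems of size $n\times m$, each in strongly polynomial time. In particular, for equal budgets and arbitrary values, $16^m m^{O(1)}n^4\log^2(2n)$ operations suffice.*

Thus, for equal budgets, the degree $m(m-1)/2+3$ is replaced by an absolute constant. No such bound is possible for listing all profiles. Indeed, two chores and $n'$ agents with equal budgets can have $2n'-1$ profiles [BMSY19]. Placing $m/2$ copies side by side, with prohibitive values across copies, gives at least $(2n'-1)^{m/2}$ profiles.

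Our second result needs no assumption. Let $|I|$ be the binary length of the input.

**Theorem 2 (Arbitrary problems).** *A randomized algorithm finds an exact competitive allocation in expected time $\binom{n+m-2}{n-1}^{1/2}|I|^{O(1)}$. The first factor is at most $\min\{m^{(n-1)/2},\,n^{(m-1)/2}\}$.*

One would like time $f(\min\{n,m\})\,|I|^{O(1)}$ on all inputs. The following problem stands in the way.

**The problem $\mathrm{Line}(k,M)$.** The input is a circuit over $\Sigma=\{0,\dots,M-1\}$ with $k$ inputs, gates, and outputs in total. Each gate is an explicitly tabulated map $\Sigma^2\to\Sigma$. On a string $a$, the circuit outputs strings $S(a)$ and $P(a)$ of the same length, and an integer $V(a)\ge0$ in base $M$. There is an arc $a\to a'$ if $S(a)=a'$, $P(a')=a$, and $V(a')>V(a)$. The zero string has $V=0$ and an outgoing arc. A *solution* is a nonzero string incident to exactly one arc.

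For $M=2$, this is End of Potential Line, which is CLS-complete [FGMS20, GHJ+22]. Exhaustive search takes time $M^{O(k)}$. Algorithms that only evaluate the circuit need $M^{\Omega(r)}$ evaluations on strings of length $r$ [HY20].

**Theorem 3 (Limits).** *$\mathrm{Line}(k,M)$ reduces in time $\mathrm{poly}(k,M)$ to finding one competitive allocation in a problem of each of the following kinds:*

- *(a) $O(k)$ agents and $kM^{O(1)}$ chores;*
- *(b) $O(k)$ chores and $kM^{O(1)}$ agents;*
- *(c) $k^{O(1)}$ agents with equal budgets.*

So time $f(n)|I|^{o(n)}$ or $f(m)|I|^{o(m)}$ would solve Line in time $f'(k)M^{o(k)}$. Moreover, if Line has no $f(k)M^{O(1)}$ algorithm, the four basic cases are settled as follows.

| Fixed-parameter tractable? | Parameter $m$ | Parameter $n$ |
|---|---|---|
| Equal budgets | yes (unconditionally) | no |
| Arbitrary budgets | no | no |

This assumption is a CLS counterpart of $\mathrm{FPT}\ne\mathrm{W}[1]$ and implies it. We do not assume the exponential time hypothesis, on whose status see [MIT26].

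***Overview of the algorithm.*** Given prices, we solve a transportation problem that sends the budgets to the chores, and take its dual solution as the next prices. Each step raises a potential by at least half its squared length. From a suitable start, the potential can rise by only $\ln m$. The new ingredient is a local count: while the prices stay in a ball of radius $2\beta/m$, at most $4^m$ dual solutions can occur, however large $n$ is. So the algorithm must either keep moving or stop at an exact equilibrium.

***Our method and existing techniques.*** The potential comes from [CKMN24], and our step is a difference-of-convex step in logarithmic prices, close to [CJS24]. Lemma 4 is a classical count [DS04, Pos09]. The proximity argument in Lemma 6 is standard for flows [Orl93]. Theorem 2 uses the random start of Aldous [Ald83].

Theorem 3 borrows local lines from [Rub16], the embedding of lines into landscapes from [HY20], and penalties that carry out the chain rule from [FGHS25]. Both [KMN26] and [LMTYZ26] expand a market to second order and build parabolas from chains of gadgets, an idea related to Zadeh's networks [Zad73]. Our gadgets process a whole symbol with two nodes and can store tables. As a result, a constant number of chains suffices in (a) and (b).

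**Organization of the paper.** Section 2 contains preliminaries, and Section 3 proves Theorems 1 and 2. Sections 4 and 5 prove Theorem 3. Section 6 lists open questions.

### 1.2 Related Work

**Exact algorithms.** Polynomial algorithms for fixed $n$ or $m$ extend to mixtures of goods and chores [GM20] and to separable piecewise linear utilities [GHMS23]. The cell enumeration behind them has a degree that grows with the parameter: for fixed $n$ and generic values, there are order $m^{n-1}$ cells. Value matrices of rank two admit a strongly polynomial algorithm [KMN26].

**Approximation and hardness.** Approximate equilibria can be found in time polynomial in the inverse accuracy [BCM22, CGMM22, CKMN24]. Rounding them to exact equilibria may require exponential accuracy. The reductions of [KMN26, LMTYZ26] start from quadratic programs and let both $n$ and $m$ grow, so they do not address a fixed parameter.

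## 2 Preliminaries

### 2.1 The Competitive Rule

An allocation gives agent $i$ a fraction $z_{i,j}\ge0$ of chore $j$, with $\sum_i z_{i,j}=1$. It is *competitive* if there are negative prices at which each agent's bundle maximizes her utility among the bundles of price at most $b_i$.

We pass to absolute values. Put $d_{ij}=|v_{i,j}|$ and $w_i=|b_i|/\sum_k|b_k|$. A *price vector* is a positive vector $p$ with sum one; the actual prices are $p\sum_i b_i$. Define
$$\alpha_i(p)=\min_j d_{ij}/p_j,\qquad \Phi(p)=\sum_i w_i\ln\alpha_i(p).$$
An edge $(i,j)$ is *tight* at $p$ if it attains this minimum. A *flow for* a price vector $q$ is a matrix $f\ge0$ with row sums $w_i$ and column sums $q_j$.

By the first-order conditions [BS24, Appendix A], $p$ is competitive if and only if some flow for $p$ uses only edges tight at $p$. The allocation is then $z_{i,j}=f_{ij}/p_j$.

### 2.2 Transportation problems and basic prices

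Linear programming duality gives
$$\min_{f\text{ a flow for }q}\ \sum_{i,j}f_{ij}\ln d_{ij}=\max_p\Big(\Phi(p)+\sum_j q_j\ln p_j\Big).\tag{1}$$
A flow $f$ and a vector $p$ are both *optimal for $q$* exactly when $f$ uses only edges tight at $p$.

Call $p$ *basic* if its tight edges connect all $n+m$ nodes. Up to scaling, basic vectors correspond to positive solutions of $\alpha_ip_j\le d_{ij}$ whose equalities form a connected graph. The notion is therefore independent of $w$ and symmetric in agents and chores. Basic vectors have polynomial binary length.

Orlin's algorithm [Orl93] solves an uncapacitated flow problem with $N$ nodes and $A$ arcs, together with its dual, in $O(N\log N(A+N\log N))$ operations. It only adds, subtracts, and compares costs. Hence it solves (1) exactly by multiplying, dividing, and comparing the numbers $d_{ij}$.

To make an optimal $p$ basic, repeatedly scale up the prices in one tight component until a new edge becomes tight, and then normalize. No tight edge is lost in this process.

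**Lemma 4.** *For a nonnegative integer vector $\mathbf k$ with $\sum_jk_j=n-1$, consider (1) with $w_i=1/n$ and $q_j=(k_j+1/m)/n$. Every basic vector is the unique optimal vector of one of these problems. In particular, there are at most $\binom{n+m-2}{n-1}$ basic vectors.*

*Proof.* Take a spanning tree of tight edges, and let $k_j+1$ be the degree of chore $j$. Then $\sum_jk_j=n-1$. Delete a tree edge $(i,j)$, and let $J$ be the set of chores on the side of $i$. That side has $1+\sum_{l\in J}k_l$ agents. So the unique solution of the flow equations on the tree puts $(1-|J|/m)/n>0$ on $(i,j)$.

This flow is optimal. Every optimal vector is therefore tight on the whole tree, which determines it. ∎

## 3 Computing a Competitive Allocation

### 3.1 The algorithm

**Ascent from a basic vector $p$.**

1. Compute a flow $f$ and a basic vector $p'$ that are optimal for $q=p$.
2. If $f$ uses only edges tight at $p$, output $p$ and $z_{i,j}=f_{ij}/p_j$.
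3. Otherwise, replace $p$ by $p'$ and repeat.

Any output is competitive by Section 2.1.

**Lemma 5.** *In Step 3, $p'\ne p$ and $\Phi(p')-\Phi(p)\ge\frac12\|p'-p\|_1^2$.*

*Proof.* The support of $f$ is tight at $p'$ but not at $p$, so $p'\ne p$. Optimality of $p'$ gives $\Phi(p')-\Phi(p)\ge\sum_jp_j\ln(p_j/p'_j)$. Apply Pinsker's inequality. ∎

### 3.2 The local count

**Lemma 6.** *Let $q$ be basic, and let $(r,C)$ be either $(2\beta/m,\,4^m)$ or $(2\sigma/n,\,4^n)$. At most $C$ basic vectors are optimal for some $q'$ with $\|q'-q\|_1<r$.*

*Proof.* Fix an optimal flow $f$ for $q$. Let $p$ be a basic vector that is optimal for such a $q'$. We first show that every edge with $f_{ij}\ge r/2$ is tight at $p$.

Let $f'$ be an optimal flow for $q'$. Decompose $f'-f$, without cancellation, into cycles and paths between chores. The paths have total value $\frac12\|q'-q\|_1<r/2$. Each cycle can be added to $f$ and subtracted from $f'$, so it has cost zero. Subtracting all cycles from $f'$ gives an optimal flow for $q'$ that differs from $f$ by less than $r/2$ on every edge. This flow is positive on $(i,j)$, so $(i,j)$ is tight at $p$.

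Let $r=2\beta/m$. Each agent $i$ has a chore $j(i)$ with $f_{i,j(i)}\ge\beta/m$. For each $j$ in the range of this map, replace all agents with $j(i)=j$ by one agent with disutilities
$$\tilde d_{jk}=\min_{i:\,j(i)=j}d_{ik}/d_{ij}.$$
The new matrix does not depend on $p$ and has at most $m$ rows. At $p$, all the merged agents are tight on $j$, so the new agent is tight on the union of their tight chores. Hence $p$ is basic for the new matrix. Lemma 4 leaves at most $\binom{2m-2}{m-1}\le4^m$ possibilities.

Let $r=2\sigma/n$. At $q$, each chore $j$ is tight for some agent $i$, so $q_k\le q_jd_{ik}/d_{ij}$ for all $k$. Summing over $k$ gives $q_j\ge\sigma$. Thus each chore has an edge carrying at least $\sigma/n$. Repeat the preceding paragraph with agents and chores interchanged. ∎

### 3.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* For each chore $k$, let $p^{(k)}_j$ be proportional to $\min_id_{ij}/d_{ik}$. Every agent is tight on $k$ and every chore has a tight edge, so $p^{(k)}$ is basic. Run the $m$ ascents from these vectors in rotation until one of them stops.

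Put $\Phi_k=\sum_iw_i\ln d_{ik}$. Since $\alpha_i(p^{(k)})\ge d_{ik}$, we have $\Phi(p^{(k)})\ge\Phi_k$. Every price vector has a coordinate of size at least $1/m$, so $\Phi\le\max_k\Phi_k+\ln m$ everywhere. Hence the ascent $p^0,p^1,\dots,p^T$ that starts from a maximizing $k$ gains at most $\ln m$. Its iterates are distinct by Lemma 5.

Take $(r,C)$ from Lemma 6, and let $t+C+1\le T$. If $p^t,\dots,p^{t+C}$ were all at distance less than $r$ from $p^t$, their $C+1$ successors would contradict that lemma. So the $C$ steps from $p^t$ have total length at least $r$. By Lemma 5 and the Cauchy–Schwarz inequality, they gain at least $r^2/(2C)$. Therefore
$$\lfloor (T-1)/C\rfloor\le 2Cr^{-2}\ln m.$$
Multiplying the resulting bound on $T$ by $m$ proves the first claim. For equal budgets, $\beta=1/n$, and each step takes $m^{O(1)}n^2\log^2(2n)$ operations. ∎

*Proof of Theorem 2.* Distinct basic vectors differ by at least $2^{-\mathrm{poly}(|I|)}$. By Lemma 5, a fixed approximation $\tilde\Phi$ of $\Phi$ with polynomially many bits therefore increases strictly along every ascent.

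Let $C=\binom{n+m-2}{n-1}$. Solve $\lceil\sqrt C\rceil$ independent, uniformly random problems from Lemma 4. Start the ascent at the resulting basic vector with the largest $\tilde\Phi$. A further random problem would give a strictly better vector with probability at most $1/\sqrt C$. Since every basic vector arises from one of the $C$ problems, the expected number of better basic vectors is at most $\sqrt C$. This bounds the expected length of the ascent. ∎

## 4 Encoding a Line by Few Real Variables

Fix an instance of $\mathrm{Line}(k,M)$. We call a number *moderate* if its absolute value is at most $M^{O(k)}$.

### 4.1 Making the line local

A state $(a,t)$ is *valid* if $a$ has an outgoing arc and $V(a)\le t<V(S(a))$. Its *next* state is $(a,t+1)$ if $t+1<V(S(a))$, and $(S(a),t+1)$ otherwise. Its *previous* state is $(a,t-1)$ if $t>V(a)$, and $(P(a),t-1)$ otherwise.

One circuit with $h=O(k)$ nodes computes validity, these two states, and the parity of $t$. The *record* of a state lists the values at these nodes in topological order.

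A word $u=(A,A',j)$ consists of two strings of length $h$ and an integer $j\in[-h,h]$, written through the indicators $[j\ge i]$. The word is *legal* if:

- $A$ is the record of a valid state $(a,t)$;
- $A'$ consists of the first $|j|$ symbols of the record of the next state (for $j\ge0$) or of the previous state (for $j<0$), followed by zeros.

Its *time* is $T(u)=(2h+1)t+j$. Let $u^\pm$ be the legal word with the same $A$ and index $j\pm1$, except that $(A,A',\pm h)^\pm=(A',A,\mp h)$. Let $u^0$ be the legal word with $a=0$ and $t=j=0$. Call a legal word *final* if $a$ or $S(a)$ is a solution.

**Lemma 7.** *Let $u$ be legal and not final. Then $u^+$ is legal, $T(u^+)=T(u)+1$, and $(u^+)^-=u$. If $T(u)\ge1$, the symmetric statement holds for $u^-$. If $T(u)=0$, then $u=u^0$.*

*Proof.* For the first two claims, only $j=\pm h$ needs an argument. Since $S(a)$ is not a solution, it has an outgoing arc. So the next state is valid, and its previous state is $(a,t)$.

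If $j=-h$ and $T(u)\ge1$, then $t\ge1$. Either $t>V(a)$, or $a\ne0$ and so $a$ has an incoming arc. In both cases the previous state is valid and leads to $(a,t)$.

Finally, $T(u)=0$ forces $t=j=V(a)=0$. Then $a$ has no incoming arc, so $a=0$. ∎

On legal words, $T$ is an affine function of the symbols, and each symbol of $u^\pm$ depends on $O(1)$ symbols of $u$. For $i\in\{0,1\}$, the property "$u$ is legal and $T(u)\equiv i \pmod 2$" is a conjunction of $O(k)$ conditions on $O(1)$ symbols each. Let $\mathrm{bad}_i(u)$ count the violated conditions.

### 4.2 Table gates

Let $Q=2M^c$ for a sufficiently large constant $c$. Let $k'=O(k)$ be sufficiently large, and put $N=Q^{k'}$, so that $|T|\le N-2$. Pad legal words with zeros to length $k'$, and call any element of $\Sigma^{k'}$ a word. A string $u$ of $k'$ digits from $[0,Q/2)$ has the *code*
$$X(u)=\sum_{\ell<k'}2u_\ell Q^\ell\in[0,N-2].$$

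Take tables $\Theta_\ell$ of moderate integers with $\Theta_\ell(0)=0$. Put $G_0=0$ on $[-\frac13,\frac13]$. For $0\le e<Q$ and $s\in[-\frac13,Q^\ell-\frac23]$, put
$$G_{\ell+1}(eQ^\ell+s)=\begin{cases}\Theta_\ell(e/2)+G_\ell(s),&e\text{ even},\\ -G_\ell(Q^\ell-1-s),&e\text{ odd}.\end{cases}\tag{2}$$
Each $G_\ell$ vanishes at both ends of its domain. Fill the gaps between the copies continuously, each with two segments of slopes $\pm\Lambda$, for one moderate $\Lambda$. Continue $G=G_{k'}$ with slope $\Lambda$ on both sides. We call $G/\Lambda$ a *table gate*. We use two properties.

- **(G1)** For $0\le j<N$, $G$ is an integer constant on the *cell* $[j-\frac13,j+\frac13]$. On the cell of $X(u)$, it equals $\sum_\ell\Theta_\ell(u_\ell)$.
- **(G2)** Let $J$ be the function $G$ for the tables $\Theta_\ell(e)=2eQ^\ell[e<M]$. Then $J(j)=j$ exactly when $j$ is the code of a word.

To see (G2), note that $|G_\ell|<Q^\ell$ on cells for these tables. If the highest digit of $j$ outside $2\Sigma$ is in position $\ell$, then $j-J(j)\ge Q^\ell-(Q^\ell-1)>0$.

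Two table gates in succession compute from $X(u)$ any sum of $O(k)$ moderate integer terms that depend on at most $c$ symbols each. The first gate packs the arguments of the $\ell$-th term into the $\ell$-th digit of a new code, which is a linear function of the symbols. The second gate adds up the terms, up to an additive constant. In this way we obtain functions $\mathrm{bad}_i(y)$, $T(y)$, and $X^\pm(y)$. On the cell of a word $u$, the first equals $\mathrm{bad}_i(u)$. If $u$ is legal, the others equal $T(u)$ and $X(u^\pm)$.

### 4.3 A landscape with ridges along the lines

A *program* computes $o_r=g_r(\ell_r)$ for $r=1,\dots,q$, where $\ell_r$ is affine in the inputs and in $o_1,\dots,o_{r-1}$. Its output $H$ is affine in the inputs and all the $o_r$. The gates $g_r$ are piecewise linear and 1-Lipschitz. All coefficients and all values $g_r(0)$ are moderate.

A *formal gradient* $\nabla$ is computed by the chain rule, using for each gate any convex combination of its slopes within distance $\delta$ of its input. A point of a box is *$\delta$-stationary* if some formal gradient has the following property. Each component is at most $\delta$ unless its coordinate is at the upper bound, and at least $-\delta$ unless its coordinate is at the lower bound.

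Our inputs are a clock $\tau\in[0,N]$ and two registers $y_0,y_1\in[-0.05,\,N-0.95]$. One register holds the current word while the other moves from its predecessor to its successor. Put $K=400N$, $\kappa=1/(100N)$, and $\delta=10^{-5}/N$. Write $x_+=\max\{x,0\}$. For $i\in\{0,1\}$, define
$$\begin{aligned}
\theta_i&=\tau-T(y_i),\\
\gamma_i&=\min\{X^+(y_i),(4N\theta_i)_+\}+\min\{X^-(y_i),(-4N\theta_i)_+\},\\
e_i&=\tfrac12\textstyle\sum_\pm|y_i-J(y_i\pm\tfrac14)|+|\mathrm{bad}_i(y_i)|+|y_{1-i}-\gamma_i|+(|\theta_i|-0.6)_+,\\
R_i&=\tau+2-\tfrac12|\theta_i|-Ke_i,\\
R_*&=-\tau-\kappa\big(|y_0-X(u^0)|+|y_1|\big),\qquad H=\max\{R_*,R_0,R_1\}.
\end{aligned}$$
Expressing maxima and minima through absolute values gives a program with $O(1)$ gates, each an absolute value or a table gate.

**Lemma 8.** *At every $\delta$-stationary point, some register is within $0.02$ of the code of a final word.*

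*Proof.* Suppose not. Call a term of the maximum *active* if it is within $2\delta$ of $H$. Every formal gradient of $H$ is a convex combination of formal gradients of active terms.

*The shape of an active $R_i$.* Since $R_*\ge-N-1$, we have $e_i\le0.01$. One of the points $y_i\pm\frac14$ lies in the cell of some $j$. Then $|J(j)-j|\le0.02+\frac7{12}<1$. By (G2), $y_i$ is within $0.02$ of the code of a word $u$. So all table functions of $y_i$ have formal derivative zero. Also, $u$ is legal, $T(u)\equiv i\pmod 2$, and $|\theta_i|\le0.61$. In particular, $T(u)\ge0$.

Suppose $|\theta_i|\ge0.55$. Let $u'=u^+$ if $\theta_i>0$. Otherwise $T(u)\ge1$, and we let $u'=u^-$. Then $\gamma_i=X(u')$, so the other register is near this code. By Lemma 7, $|\theta_{1-i}|=1-|\theta_i|$ and $\gamma_{1-i}=X(u)$. Hence $e_{1-i}\le e_i$ and $R_{1-i}\ge R_i+0.05$, a contradiction.

Therefore $|\theta_i|<0.55$, and $e_i=\|y-y^*\|_1$ with $y_i^*=X(u)$ and $y^*_{1-i}=\gamma_i$. Both registers are interior, and $\tau<N$. The formal derivative of $\gamma_i$ in $\tau$ has absolute value at most $8N$.

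If $R_0$ and $R_1$ are both active, their times have different parities, so $|\theta_0|,|\theta_1|>0.45$. Then both $\gamma_i$ are integers with formal derivative zero, and the two terms have the same center $y^*$.

*Case 1: $R_*$ is inactive.* If both $R_i$ are active, then $\nabla_\tau\ge\frac12$. If only $R_i$ is active, let $\nu$ be the slope used for $|y_{1-i}-\gamma_i|$. Stationarity in $y_{1-i}$ gives $K|\nu|\le\delta$, so $\nabla_\tau\ge\frac12-8N\delta$. Both bounds contradict stationarity in $\tau$.

*Case 2: $R_*$ and some $R_i$ are active.* Since $R_*\le0$, we have $Ke_i>1$. So $|y_j-y_j^*|>1/(2K)>\delta$ for some $j$. Every active $R_i$ has derivative $-K\,\mathrm{sgn}(y_j-y_j^*)$ in $y_j$. If these terms have total weight $\lambda$, stationarity gives $\lambda K\le\kappa+\delta$. Thus $\nabla_\tau\le-1+9NK\lambda<-\delta$, which forces $\tau=0$.

Then $u=u^0$ and $y^*=(X(u^0),0)$. Now all active terms have derivatives of the same sign in $y_j$, each of size at least $\kappa>\delta$. This is a contradiction.

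*Case 3: only $R_*$ is active.* Stationarity gives $\tau=0$, $|y_0-X(u^0)|\le\delta$, and $|y_1|\le\delta$. Then $R_0\ge2-2K\delta>1$, a contradiction. ∎

### 4.4 Replacing gates by convex functions

A convex function $\phi:\mathbb R\to\mathbb R$ *traces* $g$ on an interval if $s+g(s)\in\partial\phi(s-g(s))$ for all $s$ in it. On the graph $\{(t,f):f\in\partial\phi(t)\}$, the coordinate $t$ is a nondecreasing function of $s=(t+f)/2$. On the traced interval, this function is $s-g(s)$.

Consider a quadratic plus convex functions on a box. A point is *$\varepsilon$-KKT* if some subgradient has each component at least $-\varepsilon$ unless its coordinate is at the upper bound, and at most $\varepsilon$ unless its coordinate is at the lower bound.

**Lemma 9.** *Consider a program with $q=O(k)$ gates on the box of Section 4.3. Let $\varepsilon_1=M^{-Cqk}$ for a large constant $C$. Suppose $|\tilde g_r-g_r|\le\varepsilon_1$, and $\phi_r,\phi_r'$ trace $\tilde g_r,-\tilde g_r$ on $[-1/\varepsilon_1,1/\varepsilon_1]$. Then one can construct $\varepsilon_0=M^{-O(qk)}$ and*
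$$E(x)=\tfrac12x^\top Ax+\sum_{r=1}^d\psi_r(x_r),\qquad x\in[-1,1]^d,\quad d=2q+3,\quad |A_{rs}|\le\tfrac1{8d},$$
*such that the first three coordinates of every $\varepsilon_0$-KKT point, rescaled to the box, form a $\delta$-stationary point. Each $\psi_r$ is affine, or is an affine function plus a rescaled copy of some $\phi$ or $\phi'$.*

*Proof.* Give each gate two variables $t_r,t'_r$, and substitute $o_r=(t'_r-t_r)/2$ in all the affine forms. Put
$$E=-\lambda H+\sum_r\Big[\phi_r(t_r)+\phi'_r(t'_r)+\tfrac12t_r^2+\tfrac12t_r'^2-2\ell_r(t_r+t_r')+2\ell_r^2\Big].$$
Choose symmetric ranges for the variables in increasing order of $r$. If $|\ell_r|\le L_r$ on the earlier ranges, let the bound on $|t_r|$ and $|t'_r|$ exceed $|s|+|g_r(s)|+1$ for all $|s|\le L_r+1$. All these bounds are $M^{O(qk)}$.

Take an $\varepsilon_1$-KKT point, with subgradients $f_r,f'_r$ of $\phi_r,\phi'_r$. Put $s_r=(t_r+f_r)/2$ and $s'_r=(t'_r+f'_r)/2$. Let $a_r$ be the derivative in $o_r$ of $-\lambda H$ plus the later brackets. The components of the subgradient at $t_r$ and $t'_r$ are
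$$2(s_r-\ell_r)-a_r/2\qquad\text{and}\qquad 2(s'_r-\ell_r)+a_r/2.$$

Suppose $|a_r|\le1$. If $t_r$ were at its upper bound, we would get $s_r\le L_r+1$. By monotonicity, this contradicts the choice of that bound. The other three boundary cases are the same. Hence $s_r,s'_r=\ell_r\pm a_r/4+O(\varepsilon_1)$, and $t_r=s_r-\tilde g_r(s_r)$, $t'_r=s'_r+\tilde g_r(s'_r)$.

It follows that $o_r=g_r(\ell_r)+O(|a_r|+\varepsilon_1)$. Moreover, the derivative of the $r$-th bracket in $\ell_r$ is
$$-2(t_r+t'_r-2\ell_r)=2g_r(\ell_r+\tfrac{a_r}4)-2g_r(\ell_r-\tfrac{a_r}4)+O(\varepsilon_1)=\nu_ra_r+O(\varepsilon_1),$$
where $\nu_r$ is the mean slope of $g_r$ between the two arguments. If $a_r=0$, take either one-sided slope.

This is the chain rule. Downward induction gives $|a_r|\le(\lambda+\varepsilon_1)M^{O(qk)}$. Upward induction gives the same bound on the distance from $\ell_r$ to the true input of gate $r$. The gradient of $E$ in $(\tau,y_0,y_1)$ equals $-\lambda\nabla$ up to an error of $\varepsilon_1M^{O(qk)}$, where $\nabla$ uses the slopes $\nu_r$.

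Choose $\lambda=M^{-C'qk}$ with $1\ll C'\ll C$. Then all $|a_r|\le1$, the slopes $\nu_r$ are admissible, and the point is $\delta$-stationary. Finally, rescale the variables and $E$. ∎

## 5 From Networks to Chore Division

A *network* is a function $W(\xi)=\sum\phi_{il}(\xi_i-\xi_l)$ of node *heights* $\xi$, where each edge function is finite, convex, and piecewise linear. Heights are *admissible* if $\max\xi-\min\xi\le2$. For node *masses* $\mu_i>0$, put
$$\|\xi\|_\mu^2=\sum_i\mu_i\xi_i^2,\qquad \Psi(\xi)=W(\xi)-\tfrac12\|\xi\|_\mu^2.$$

### 5.1 The market of a network

**Lemma 10.** *Take a rational network with $n_0$ nodes and $m_0$ breakpoints, rational masses, and a rational $\varepsilon>0$. One can construct in polynomial time:*

- *(I) a problem with $n_0$ chores and $n_0+m_0$ agents;*
- *(II) a problem with $n_0$ agents of budgets $-\mu_i$ and $n_0+m_0$ chores.*

*In either problem, each competitive allocation yields, to accuracy $\varepsilon$, admissible heights $\xi$ with $\sum_i\mu_i\xi_i=0$ and*
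$$\Psi(\xi')\ge\Psi(\xi)-\tfrac12\|\xi'-\xi\|_\mu^2-\varepsilon\quad\text{for all admissible }\xi'.\tag{3}$$

*Proof.* Up to a constant,
$$W=\sum_ew_e\max\{\xi_{i_e}-c_e,\ \xi_{l_e}\}-\sum_ia_i\xi_i,\qquad w_e>0,\quad \sum_ia_i=\sum_ew_e.$$
Let $\eta>0$ be small. All implied constants below are at most exponential in a polynomial of the input length, so an $\eta$ of polynomial length will suffice.

We create *terms* $e$ with weights $\omega_e$ and factors $\rho_{ei}$.

- Each breakpoint gives a *small* term with $\omega_e=\eta w_e$. Its factors are $1+\eta c_e$ at $i_e$, $1$ at $l_e$, and $2$ elsewhere.
- Each node $i$ gives a *large* term of weight $\mu_i-\eta a_i$. Its factors are $1$ at $i$ and $1+2\eta$ elsewhere.

In (I), term $e$ is an agent with budget $-\omega_e$ and value $-\mu_i\rho_{ei}$ for chore $i$. Let $\mu_iP_i$ be the absolute price of chore $i$, and let $f_{ei}$ be what $e$ earns from it.

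In (II), term $e$ is a chore with value $-\omega_e\rho_{ei}$ to agent $i$. Let $\mu_iP_i$ be her disutility, and let $f_{ei}=\omega_ez_{i,e}$.

In both problems $\sum_if_{ei}=\omega_e$, and $f_{ei}>0$ only if $i$ maximizes $P_i/\rho_{ei}$. Moreover, $\mu_iP_i$ equals $\sum_ef_{ei}$ in (I) and $\sum_ef_{ei}\rho_{ei}$ in (II).

Every node receives flow, and all factors lie in $[\frac12,2]$. So $\min P\ge\frac14\max P\ge\frac18$. Hence every node receives flow from a large term, which gives $\max P\le(1+2\eta)\min P$. Since $\sum\mu_iP_i=\sum\mu_i+O(\eta)$, we can write $P_i=e^{\eta\xi_i}$ with $\xi$ bounded and admissible.

Small terms now use only their own two nodes. A large term uses a foreign node only if $P$ is maximal there and minimal at its own node. Such a foreign node also receives the whole weight of its own large term, so this foreign flow is $O(\eta)$. In both problems, therefore,
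$$\sum_ef_{ei}=\mu_i(1+\eta\xi_i)+O(\eta^2),\qquad\text{and so}\qquad\sum_i\mu_i\xi_i=O(\eta).$$

The vector $(\eta\sum_ef_{ei})_i$ is a subgradient at $\xi$ of the convex function $\sum_e\omega_e\max_i(\eta\xi'_i-\ln\rho_{ei})$. For bounded $\xi'$ with $\max\xi'-\min\xi'\le\ln(1+2\eta)/\eta$, this function equals
$$\eta\sum_i\mu_i\xi'_i+\eta^2W(\xi')+O(\eta^3).$$
Thus $W(\xi')\ge W(\xi)+\sum_i\mu_i\xi_i(\xi'_i-\xi_i)-O(\eta)$ for such $\xi'$. Shrinking $\xi'$ by a factor $1-O(\eta)$ extends this to all bounded admissible heights.

Finally, translate $\xi$ by $O(\eta)$ so that $\sum\mu_i\xi_i=0$. The inequality is then invariant under translations of $\xi'$, and it rearranges to (3). ∎

### 5.2 Bridges

A *bridge* from an outer pair of nodes $(x,\bar x)$ to an inner pair $(a,\bar a)$ consists of four edges:
$$A(x-a)+A(\bar a-\bar x)+B(x-\bar a)+B(a-\bar x).$$

**Bridges for table gates.** A network with two terminals defines a convex function $\psi(t)$, its minimum when the terminal heights differ by $t$. A *staircase* is a path of rightward and upward segments. The network *realizes* a staircase if the staircase lies in the graph of $\partial\psi$. A single edge realizes any staircase.

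**Lemma 11.** *Suppose a network realizes a staircase $\Gamma$. Let $\Gamma'$ consist of $Q$ copies of $\Gamma$, with segments alternately in the original and the reverse order, and with $O(1)$ arbitrary segments before and after each copy. Adding one bridge with $O(Q)$ breakpoints gives a network that realizes $\Gamma'$.*

*Proof.* Let $(a,\bar a)$ be the old terminals. Suppose $f_A\in\partial A(t_A)$, $f_B\in\partial B(t_B)$, and $(t_B-t_A,\,f_A-f_B)\in\Gamma$. Choose heights with $x-a=\bar a-\bar x=t_A$ and $x-\bar a=a-\bar x=t_B$. The subgradients cancel at $a$ and at $\bar a$. So the new network realizes the point $(t_A+t_B,\,f_A+f_B)$.

Choose initial values that match the starting points of $\Gamma$ and $\Gamma'$, and follow $\Gamma'$:

- Along an original copy, raise $t_B$ on horizontal segments and $f_A$ on vertical ones.
- Along a reversed copy, raise $t_A$ and $f_B$ instead.
- Along an extra segment, raise $t_A,t_B$ equally, or $f_A,f_B$ equally.

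The inner point moves forward along $\Gamma$, moves backward, or stays put, respectively. The points $(t_A,f_A)$ and $(t_B,f_B)$ follow staircases with $O(Q)$ segments, and these define $A$ and $B$. ∎

Call a continuous function with slopes $\pm1$ a *zigzag*. For a zigzag $g$, the curve $(s-g(s),\,s+g(s))$ is a staircase. Passing to $-g(\mathrm{const}-s)$ reverses the order of its segments. An absolute value gate and its negative are zigzags, so single edges trace them.

For a table gate, start with one tooth and apply Lemma 11 a total of $L$ times. This gives a zigzag on $[-\frac13,\frac13]$ of height at most $Q^{-L}$, which we use in place of $G_0/\Lambda$. Then apply the lemma $k'$ more times, following (2). The same works for the negative. Hence every function $\phi_r,\phi'_r$ required by Lemma 9 comes from a network with $O(qk)$ nodes and $O(qkQ)$ breakpoints.

We may assume that each of these networks attains its minimum with all heights between those of the terminals. To see this, shift the inner heights by constants so that $\xi=0$ is optimal for $t=0$. Subtract from each edge the linear function given by its certifying subgradient. This changes the network only by a multiple of $t$, and it makes every edge function minimal at zero. Clipping the inner heights then increases no term.

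**Bridges for squares.** For $\rho>0$, let $A(s)$ and $B(s)$ be the maxima of $rs-r^2/2$ over the odd and the even multiples $r$ of $\rho$, respectively. Let $u^*$ be the triangle wave with $u^*(t)=t$ for $|t|\le\rho/2$ and $u^*(t+\rho)=-u^*(t)$.

The *fold* maps the pair $(c+t,\,c-t)$ to $(c+u^*(t),\,c-u^*(t))$. It is 1-Lipschitz in the maximum norm, and its outputs lie between its inputs. The *defect* of the bridge is
$$D=\text{bridge}+\rho^2+\tfrac12(a-\bar a)^2-\tfrac12(x-\bar x)^2.$$

**Lemma 12.** *The defect is nonnegative, and it vanishes when the inner pair is the fold of the outer pair. The inner pair is always within $2\sqrt D$ of that fold in the maximum norm.*

*Proof.* Scale to $\rho=1$. Write $(x,\bar x)=(c+t,\,c-t)$ and $(a,\bar a)=(c-e+u,\,c-e-u)$. Then
$$D=\sum_\pm\big[A(t-u\pm e)+B(t+u\pm e)\big]+1+2u^2-2t^2.$$
We have $2A(s)=s^2-\mathrm{dist}(s,2\mathbb Z+1)^2$ and $2B(s)=s^2-\mathrm{dist}(s,2\mathbb Z)^2$. So $D$ equals $4u^2+2e^2+1$ minus half the sum of four squared distances, each at most one. This shows that $D\ge2e^2-1$ and that $D$ is invariant under $(t,u)\mapsto(t+1,-u)$.

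We may therefore take $|t|\le\frac12$. Put $v=u-t$. The bounds $A(s)\ge|s|-\frac12$ and $B\ge0$ give
$$D\ge2\max\{|v|,|e|\}+4tv+2v^2\ge2(|e|-|v|)_++2v^2,$$
with equality throughout at $v=e=0$. Hence $D\ge v^2$, and $D\ge e^2$ for $|e|\le1$. For $|e|\ge1$, the bound $D\ge e^2$ follows from $D\ge2e^2-1$. ∎

A *chain* joins successive pairs of nodes by $L$ such bridges, at scales $\rho_\ell=Q^{-\ell}$. Put $\rho_0=2$. In the $\ell$-th bridge, keep $A$ and $B$ only on $[-\rho_{\ell-1},\rho_{\ell-1}]$ and continue them with slopes $\pm3$. This leaves $O(Q)$ breakpoints. On admissible heights it can only raise the defect, and it changes nothing when each pair is the fold of the preceding one.

Let $t_0,\dots,t_L$ be the height differences within the pairs. Multiply the $\ell$-th bridge, with its constant $\rho_\ell^2$, by a weight $\gamma_\ell>0$, and add the edge $\gamma_{L+1}|t_L|$. The chain then equals
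$$\frac{\gamma_1}2t_0^2+\sum_{\ell=1}^L\frac{\gamma_{\ell+1}-\gamma_\ell}2t_\ell^2+\Big[\sum_{\ell=1}^L\gamma_\ell D_\ell+\gamma_{L+1}\big(|t_L|-\tfrac12t_L^2\big)\Big].\tag{4}$$
The bracket is nonnegative on admissible heights. It is at most $\gamma_{L+1}Q^{-L}$ when all the pairs are folded.

### 5.3 Proof of Theorem 3 for arbitrary budgets

Take $E$ and $\varepsilon_0$ from Lemma 9. Create $2d$ *terminals* of mass one, with heights $\zeta_r=c_r+x_r$ and $\zeta_{r'}=c_r-x_r$. Let $\bar c$ be the mean of $c$, and put $\tilde c=c-\bar c\mathbf 1$. From now on, $\kappa=1/(2d)$ and $|\cdot|$ is the Euclidean norm. Define
$$F(\zeta)=E(x)+\kappa|\tilde c|^2,\qquad W_0(\zeta)=F(\zeta)+|x|^2+|\tilde c|^2.$$
Then $W_0-\frac12|\zeta|^2=F-d\bar c^2$. Since $W_0$ is invariant under translations,
$$W_0=\sum_{i<l}\tfrac12C_{il}(\zeta_i-\zeta_l)^2+\sum_r\psi_r(x_r).$$
Here $|x|^2+|\tilde c|^2$ contributes $1/(2d)$ to each $C_{il}$. The term $\kappa|\tilde c|^2$ changes this by at most $1/(4d)$, and $E$ changes it by at most $1/(32d)$. Thus $1/(8d)\le C_{il}\le1$.

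**Lemma 13.** *Let $\varepsilon=M^{-Cqk}$ for a sufficiently large constant $C$. Suppose $\zeta$ is admissible and, for all admissible $\zeta'$ with the same mean,*
$$F(\zeta')\ge F(\zeta)-|\zeta'-\zeta|^2-\tfrac18\kappa^2|\tilde c|^2-O(\varepsilon).\tag{5}$$
*Then an approximation of $\zeta$ to accuracy $\varepsilon$ yields a solution of Line.*

*Proof.* The admissible set is convex and invariant under $\tilde c\mapsto-\tilde c$. So we may take $\zeta'$ with $\tilde c$ multiplied by $1-\kappa/2$. This lowers $F$ by at least $\frac34\kappa^2|\tilde c|^2$, while $|\zeta'-\zeta|^2=\frac12\kappa^2|\tilde c|^2$. By (5), $|\tilde c|^2=O(d^2\varepsilon)$.

Next take $\zeta'$ with $\tilde c'=0$. This gives $E(x')\ge E(x)-2|x'-x|^2-O(d^2\varepsilon)$ for all $x'\in[-1,1]^d$. Let $\hat x$ minimize $E(x')+3|x'-x|^2$ on this box. Then $|\hat x-x|^2=O(d^2\varepsilon)$, and $\hat x$ is a $6|\hat x-x|$-KKT point of $E$.

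By Lemmas 8 and 9, rounding the two registers encoded in $x$ gives the code of a final word in one of them. ∎

*Proof of Theorem 3(a) and (b).* Here $q,d=O(1)$. Represent each $\psi_r$ by its two-terminal network. Represent each square in $W_0$ by a chain with all weights equal to $C_{il}$ and with $L=O(k)$. The whole network has $O(k)$ nodes and $O(kQ)$ breakpoints.

On admissible heights, $W\ge W_0$. Every admissible $\zeta'$ has an admissible extension with $W\le W_0(\zeta')+\varepsilon$. Give the non-terminal nodes total mass $\varepsilon$. Then (3) implies (5). Problems (II) and (I) of Lemma 10 prove (a) and (b), respectively. ∎

### 5.4 Proof of Theorem 3 for equal budgets

In problem (II), an agent with an integer budget can be split into identical agents with unit budgets. Merging their bundles preserves competitiveness. So it suffices to build a network whose masses, after scaling, are integers with sum $k^{O(1)}$. The non-terminal masses are then no longer negligible, and we cancel them.

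**Removing the table gates.** Consider a function that is constant on each interval $[eQ^\ell-\frac13,\,(e+1)Q^\ell-\frac23]$, $0\le e<Q$, and has $O(Q)$ pieces of slope $\pm\Lambda$ elsewhere. It equals $\Lambda(g_1+g_2)/2$ for two zigzags that have slopes $+1$ and $-1$, respectively, on those intervals.

Starting with $\ell=k'-1$, use one such function to compute $\Theta_\ell(e/2)$, taken as zero for odd $e$. Use another to subtract $eQ^\ell$ from the input, and pass to $\ell-1$. The sum of the table values satisfies (G1) and (G2). It has formal derivative zero within $0.3$ of each integer $0\le j<N$. Lemma 8 uses nothing else about table gates.

We now have $q,d=O(k)$, and every $\psi_r$ is a single edge. Take $\varepsilon$ from Lemma 13 and a sufficiently large $L=O(k^2)$.

**The network.** Let $i\mapsto i'$ swap the terminals $r$ and $r'$. The quadratic part of $W_0$ is invariant under $c\mapsto-c$, so $C_{il}=C_{i'l'}$.

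For each $i<l$, attach one chain to $(i,l)$ and one to $(l',i')$, both with all weights $C_{il}/2$. Give their new nodes mass $\mu_1$. If $(a,\bar a)$ and $(b,\bar b)$ are their pairs at the same positive level, call $\{a,\bar b\}$ and $\{\bar a,b\}$ *mirror pairs*.

To each of these mirror pairs, attach a second chain with weights $\gamma_\ell=\frac12(\mu_1+(\ell-1)\mu_2)$. Give its new nodes mass $\mu_2$, and call its new pairs mirror pairs too.

A mirror pair of mass $\mu$, difference $t$, and midpoint $c_a$ contributes $\mu t^2/4+\mu c_a^2$ to $\frac12\|\xi\|_\mu^2$. By (4), the second chains cancel every term $\mu t^2/4$. Hence
$$\Psi(\xi)=F(\zeta)-d\bar c^2+D-\Delta,\qquad\Delta=\sum_{\text{mirror pairs}}\mu c_a^2,\tag{6}$$
where $D\ge0$ is now the sum of all the brackets in (4).

Let $Z(\zeta)$ extend $\zeta$ by folding along every chain. This map preserves admissibility, is 1-Lipschitz in the maximum norm, and gives $D\le\varepsilon$. Its mirror midpoints vanish when $c=0$, so in general they are at most $|c|$ in absolute value.

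**The estimate.** Let $\xi$ come from Lemma 10. By Lemma 12, its squared deviation from $Z(\zeta)$ is $O(L^2dD)$ at each of the $O(d^2L)$ nodes of mass $\mu_1$. It is $O(L^2(d+1/\mu_1)D)$ at each of the $O(d^2L^2)$ nodes of mass $\mu_2$.

Put $\nu=\kappa^2/16$, $\mu_1=1/U$, and $\mu_2=1/U^2$. For a sufficiently large integer $U=k^{O(1)}$, the total non-terminal mass is at most $\nu$, and $\|\xi-Z(\zeta)\|_\mu^2\le\nu D$. Consequently,
$$\Delta\le\nu(|c|^2+D),\qquad \tfrac12\|Z(\zeta')-\xi\|_\mu^2\le|\zeta'-\zeta|^2+\nu D.$$
Apply (3) and (6) with $\xi'=Z(\zeta')$, where $\zeta'$ is admissible and has the same mean as $\zeta$. This gives
$$F(\zeta')\ge F(\zeta)+\tfrac12D-\nu|c|^2-|\zeta'-\zeta|^2-2\varepsilon.\tag{7}$$

Taking $\zeta'=\zeta$ shows that $D\le2\nu|c|^2+4\varepsilon$. The identity $\sum\mu_i\xi_i=0$ reads $d\bar c=-\sum\mu c_a$. By the Cauchy–Schwarz inequality,
$$d\bar c^2\le\nu\Delta\le\tfrac12|c|^2+O(\varepsilon).$$
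Since $|c|^2=|\tilde c|^2+d\bar c^2$, we get $|c|^2\le2|\tilde c|^2+O(\varepsilon)$. So (7) implies (5), and Lemma 13 gives a solution of Line.

Multiplying all budgets by $U^2$ makes them integers with total size $k^{O(1)}$. This proves Theorem 3(c). ∎

## 6 Concluding remarks

Several questions remain open. For equal budgets, we do not know whether $16^m$ can be replaced by $2^{o(m)}$. For equal budgets and fixed $n$, Theorem 3(c) loses a polynomial in the parameter, so it does not exclude a degree such as $\sqrt n$. We also do not know how to derandomize Theorem 2, or whether chore division reduces back to Line with the parameter preserved.
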